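# Counterexamples to Butler's Conjecture in Every Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler's conjecture predicts that, on a general curve of genus at least 3, a general stable generated coherent system has a semistable kernel bundle. We show that it fails on *every* non-hyperelliptic curve of genus at least 3: for infinitely many numerical types such systems exist, and none of them has a semistable kernel bundle.

*2010 Mathematics Subject Classification.* 14H60, 14H51, 16G20.

---

Let $C$ be a smooth projective complex curve of genus $g\ge 3$ with canonical bundle $K$. A *generated coherent system* of type $(r,d,n)$ is a pair $(E,V)$, where $E$ is a vector bundle of rank $r$ and degree $d$, and $V\subseteq H^0(E)$ is an $n$-dimensional subspace which generates $E$. Its *kernel bundle* is defined by
$$0\to M_{V,E}\to V\otimes\mathcal O\to E\to 0 .$$
We write $M_E$ in case $V=H^0(E)$. If $H^0(E^*)=0$, then $(M_{V,E}^*,V^*)$ is a generated coherent system of type $(n-r,d,n)$, called the *dual span* of $(E,V)$.

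Let $S_0(r,d,n)$ be the moduli space of generated coherent systems which are $\alpha$-stable for small $\alpha>0$, see [BGMN]. We need only two facts about it: a generated system belongs to $S_0$ if its bundle is stable, and the bundle of any system in $S_0$ is semistable.

Butler [B2] conjectured in 1997 that *on a general curve of genus $g\ge3$, the dual span of a general element of $S_0(r,d,n)$ belongs to $S_0(n-r,d,n)$, and that these two spaces are birational in this way*; see [BMNO] for this formulation. For $r=1$, the semistability of the general kernel bundle was proved by Bhosle, Brambila-Paz and Newstead [BBN], and its stability was studied further by Farkas and Larson [FL]. In higher rank there are positive results for large slope [B1], for slope less than 2 [M], and for certain types $(2,d,4)$ and $(2,d,5)$, see [BMNO] and [CHL]. We know of no earlier counterexample on a general curve.

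**Theorem.** *Let $C$ be non-hyperelliptic. Choose integers $s\ge1$ and $1\le a\le s(g-3)+1$, and put $t=s+a$. Let $r,b$ be coprime positive integers with*
$$gt-a-1\ \le\ \frac rb\ <\ gt-1,$$
*and put $d=2r+b$.*

(a) *There is a stable generated bundle $E$ of rank $r$ and degree $d$ with $h^0(E)=r+bt$.*

(b) *Let $m$ be an integer with $(r+b)/g<m\le bt$, for example $m=bt$. Then $S_0(r,d,r+m)$ is not empty, and none of its elements has a semistable kernel bundle. Moreover, $S_0(m,d,r+m)$ is empty.*

Thus both parts of the conjecture fail in every genus $g\ge3$. Taking $a=b=1$, we obtain for every $m\ge2$ a counterexample with kernel bundles of rank $m$, namely
$$r=gm-2,\qquad d=2gm-3 .$$
For instance, on any smooth plane quartic, $S_0(4,9,6)$ is not empty, whereas $S_0(2,9,6)$ is empty. For fixed $s$ and $a$, the inequalities of the Theorem define a cone with non-empty interior in the space of triples $(r,d,m)$, so the exceptional types have positive density.

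The method is taken from Ringel's work on quiver Grassmannians [R2], which rests on his process of simplification [R1]. Let $X,Y$ be orthogonal bricks, that is, $\operatorname{End}X=\operatorname{End}Y=\mathbb C$ and $\operatorname{Hom}(X,Y)=\operatorname{Hom}(Y,X)=0$. The objects $P$ with an exact sequence
$$0\to X^c\to P\to Y^e\to0$$
form a category $\mathcal E(Y,X)$. It is equivalent to the category of representations of the Kronecker quiver with $\dim\operatorname{Ext}^1(Y,X)$ arrows. Such a $P$ is called *reduced* if $Y$ is not a direct summand of $P$; equivalently, $\operatorname{Hom}(Y,P)=0$. Ringel chooses $X,Y$ so that the subobjects of a critical numerical type cannot leave this category.

We do the same for subsheaves of kernel bundles. We take $Y=K$, and for $X$ a general bundle $N$ of slope slightly less than $2g$. Since $N$ has larger slope than $K$, the bundles in $\mathcal E(K,N)$ with $c,e>0$ are unstable. Passing to kernel bundles reverses this inequality: $M_K$ has slope $-2$, and $M_N$ has smaller slope. We will verify the following condition:

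**(S)** *If $P$ is a reduced bundle in $\mathcal E(K,N)$, then every non-zero subsheaf of $M_P$ has slope less than $-2$.*

It yields stable bundles $E=M_P^*$ whose kernel bundle is the unstable bundle $P^*$. Stable bundles of slope slightly above 2 with many sections have been constructed before, as elementary transformations of direct sums of copies of $M_K^*$, see [LN]. What matters here is that the bundles are generated.

The following observation shows that the instability cannot be removed by deforming $(E,V)$.

**Proposition.** *Let $r,m\ge1$ and assume that $(2g-2)m<d<r+gm$. Then no semistable bundle of rank $m$ and degree $d$ has $r+m$ independent sections. In particular, if $(E,V)$ is generated of type $(r,d,r+m)$ and $E$ is semistable, then $M_{V,E}$ is not semistable.*

*Proof.* A semistable bundle $P$ of rank $m$ and degree $d$ has slope greater than $2g-2$. Thus $H^1(P)=0$ and $h^0(P)=d-m(g-1)<r+m$. For the second assertion, note that $H^0(E^*)=0$, so that $V^*$ embeds into $H^0(M_{V,E}^*)$. $\square$

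**Proof that (a) implies (b).** A general subspace of $H^0(E)$ of dimension $r+m\ge r+1$ generates $E$. Thus $S_0(r,d,r+m)$ is not empty. We have $d=r+(r+b)<r+gm$ and
$$d\ \ge\ b(2gt-2a-1)\ =\ b\big((2g-2)t+2s-1\big)\ >\ (2g-2)m .$$
Therefore the Proposition applies. $\square$

From now on, $C$ is non-hyperelliptic. We will prove (a) for all $r/b$ in the *closed* interval
$$I=[\,gt-a-1,\ gt-1\,].$$
The following known results will be used.

1. The bundle $M_K$, of rank $g-1$ and slope $-2$, is stable (Paranjape and Ramanan [PR]).
2. If $N_0$ is stable of slope $2g$ and $\operatorname{Hom}(K,N_0)=0$, then $M_{N_0}$ is stable of slope $-2$ (Butler [B1, Theorem 1.2]).
3. The multiplication $H^0(K)\otimes H^0(K)\to H^0(K^2)$ is surjective (Max Noether).
4. The moduli stack of bundles of given rank and degree is irreducible, and the stable bundles form a dense open subset.

We also use an immediate consequence of the snake lemma:

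$(*)$ *Let $0\to P'\to P\to P''\to0$ be exact, with $P',P''$ generated and $H^0(P)\to H^0(P'')$ surjective. Then $P$ is generated, and $0\to M_{P'}\to M_P\to M_{P''}\to0$ is exact.*

There are two cases to consider, $b=1$ and $b\ge2$.

**Case 1.** Assume that $b=1$. For a generated bundle $P$ we have the exact sequence
$$0\to P^*\to H^0(P)^*\otimes\mathcal O\to M_P^*\to0. \tag{1}$$
We call $P$ *dualizable* if the induced map $H^0(P)^*\to H^0(M_P^*)$ is bijective. In this case $E=M_P^*$ is generated, $h^0(E)=h^0(P)$ and $M_E=P^*$.

**Lemma 1.**

(i) *Let $P$ be generated with $H^0(P^*)=0$. If the multiplication $H^0(P)\otimes H^0(K)\to H^0(P\otimes K)$ is surjective, then $P$ is dualizable. In particular, $K$ is dualizable.*

(ii) *In the situation of $(*)$, if $P'$ and $P''$ are dualizable, then so is $P$.*

(iii) *If $P,P'$ are dualizable and $\operatorname{Hom}(M_{P'},M_P)\ne0$, then $\operatorname{Hom}(P',P)\neq0$.*

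*Proof.* (i) By (1), the map $H^0(P)^*\to H^0(M_P^*)$ has kernel $H^0(P^*)$. Its cokernel is the kernel of $H^1(P^*)\to H^0(P)^*\otimes H^1(\mathcal O)$, and this last map is Serre dual to the multiplication. For $P=K$, use Noether's theorem.

(ii) The duals of $P'$ and $P''$ have no sections, thus $H^0(P^*)=0$ and the map in question is injective. It is bijective, since
$$h^0(M_P^*)\le h^0(M_{P'}^*)+h^0(M_{P''}^*)=h^0(P')+h^0(P'')=h^0(P).$$

(iii) A non-zero map $M_P^*\to M_{P'}^*$ induces a map $\varphi\colon H^0(P)^*\to H^0(P')^*$ on sections. It is non-zero, since $M_P^*$ is generated. By (1), the map $\varphi\otimes\mathcal O$ sends $P^*$ into $P'^*$. If this restriction were zero, then $\varphi\otimes\mathcal O$ would factor through a map from $M_P^*$ to a trivial bundle. But $H^0(M_P)=0$, so this would give $\varphi=0$. $\square$

For a sheaf $U$, put
$$\delta(U)=-\deg U-2\operatorname{rk}U .$$
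This function is additive on exact sequences. A non-zero bundle $U$ has slope $-2-\delta(U)/\operatorname{rk}U$. Since $\delta$ takes integral values, we see:

$(**)$ *A bundle $M$ with $\delta(M)=1$ is stable if and only if $\delta(U)\ge1$ for all non-zero subsheaves $U$ of $M$.*

**Lemma 2.** *Let $\sigma\ge1$, and let $N$ be a general bundle of rank $\sigma$ and degree $2g\sigma-1$. Then $N$ is stable, generated and dualizable, and $H^1(N)=\operatorname{Hom}(K,N)=0$. The bundle $M_N$ is stable of rank $g\sigma-1$, with $\delta(M_N)=1$.*

*Proof.* If $N$ is generated and $H^1(N)=0$, then $M_N$ has rank $g\sigma-1$ and $\delta(M_N)=1$, by Riemann–Roch. Consider the following three open conditions on $N$:

- $\operatorname{Hom}(K,N)=0$;
- $H^1(M_K\otimes N)=0$;
- $H^1(N)=0$, the bundle $N$ is generated, and $M_N$ is stable.

By irreducibility, it suffices to satisfy each of them separately. The general $N$ then satisfies all three and is stable. The second condition makes $H^0(K)\otimes H^0(N)\to H^0(K\otimes N)$ surjective, so $N$ is dualizable by Lemma 1(i).

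For the first two conditions, take a direct sum of general line bundles $L$, one of degree $2g-1$ and the others of degree $2g$. Each $L\otimes K^{-1}$ is general of degree at most $2<g$, thus has no sections.

Next, let $\Delta=p_1+\dots+p_{g-2}$ be a general effective divisor. Since $C$ is not hyperelliptic, $K(-\Delta)$ is a pencil without base points. The snake lemma yields the exact sequence
$$0\to K^{-1}(\Delta)\to M_K\to\bigoplus_i\mathcal O(-p_i)\to0,$$
see [L]. The line bundles $L\otimes K^{-1}(\Delta)$ and $L(-p_i)$ are general of degree at least $g-1$, so their first cohomology vanishes. Therefore $H^1(M_K\otimes L)=0$.

For the third condition, let $N_0$ be a general stable bundle of rank $\sigma$ and degree $2g\sigma$. Comparing with a direct sum of line bundles as above, we get $\operatorname{Hom}(K,N_0)=0$. Thus $M_{N_0}$ is stable of rank $g\sigma$ and slope $-2$. Let $N$ be the kernel of a surjection $N_0\to\mathbb C_p$.

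For any point $q$, the bundle $N_0(-p-q)$ is stable of slope $2g-2$ and is not isomorphic to $K$. Hence $H^1(N_0(-p-q))=0$. This bundle is a subsheaf of $N(-q)$ with torsion quotient, so $H^1(N(-q))=0$ for all $q$. It follows that $N$ is generated and that $H^1(N)=0$.

Finally, $M_N$ is a subsheaf of $M_{N_0}$ of smaller rank. Thus all its non-zero subsheaves have slope less than $-2$, and $M_N$ is stable by $(**)$. $\square$

Fix such a bundle $N$. We have $\operatorname{Hom}(N,K)=H^1(N)^*=0$. Thus $N$ and $K$ are orthogonal bricks, and
$$\dim\operatorname{Ext}^1(K,N)=\sigma(g-1)-(2\sigma-1)=\sigma(g-3)+1. \tag{2}$$

**Proof of condition (S).** Let $P$ be reduced, with an exact sequence $0\to N^c\to P\to K^e\to0$. Since $H^1(N)=0$, we may apply $(*)$ and Lemma 1(ii). They show that $P$ is generated and dualizable, and that
$$0\to M_N^{\,c}\to M_P\to M_K^{\,e}\to0$$
is exact.

Let $U$ be a non-zero subsheaf of $M_P$ with $\delta(U)\le0$. Put $U'=U\cap M_N^{\,c}$, and let $U''$ be the image of $U$ in $M_K^{\,e}$. Both $M_N^{\,c}$ and $M_K^{\,e}$ are semistable. Thus $\delta(U'')\ge0$, and $\delta(U')\ge1$ unless $U'=0$. Since $\delta(U)=\delta(U')+\delta(U'')$, we conclude that $U'=0$ and $\delta(U'')=0$.

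This means that $U$ is isomorphic to a subsheaf of $M_K^{\,e}$ of slope $-2$. As $M_K$ is stable, $U$ is a direct sum of copies of $M_K$. In particular, $\operatorname{Hom}(M_K,M_P)\neq0$. Lemma 1(iii) now gives $\operatorname{Hom}(K,P)\ne0$, which is impossible, since $P$ is reduced. $\square$

**Proof of (a) for $b=1$.** Write $r=gt-e-1$ with $0\le e\le a$, and put $\sigma=t-e$. Then $\sigma\ge s$, hence $e\le\sigma(g-3)+1$. Take $N$ of rank $\sigma$ as in Lemma 2. By (2), there are $e$ linearly independent classes in $\operatorname{Ext}^1(K,N)$. They define an exact sequence
$$0\to N\to P\to K^e\to0,$$
and their independence means that $P$ is reduced.

The bundle $M_P$ has rank $(g\sigma-1)+e(g-1)=r$, and $\delta(M_P)=1$. By (S) and $(**)$, it is stable. Since $P$ is dualizable of rank $t$, the bundle $E=M_P^*$ is stable and generated, of rank $r$ and degree $2r+1$, with $h^0(E)=r+t$. $\square$

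**Case 2.** Assume that $b\ge2$. We use induction on $b$, together with a well-known lemma.

**Lemma 3.** *Let $E',E''$ be stable bundles of ranks $r',r''$ and degrees $d',d''$, with $r'd''-r''d'=1$. Then the middle term of any non-split exact sequence $0\to E'\to E\to E''\to0$ is stable.*

*Proof.* For any sheaf $U$, we can write
$$(\operatorname{rk}U,\deg U)=x(r',d')+y(r'',d'')$$
with integers $x,y$. Put $\theta(U)=y-x$. A non-zero bundle $U$ has smaller slope than $E$ if and only if $\theta(U)<0$.

A subsheaf $U'$ of $E'$ other than $0$ and $E'$ has smaller slope than $E'$. Thus $y\le-1$, and since the rank is positive, $x\ge1$. So $\theta(U')\le-2$.

A subsheaf $U''$ of $E''$ other than $0$ and $E''$ has smaller slope than $E''$. Thus $x\ge1$, and since the rank is at most $r''$, we get $y\le0$. So $\theta(U'')\le-1$.

Now let $U$ be a non-zero subsheaf of $E$ with $\theta(U)\ge0$. Apply these estimates to $U'=U\cap E'$ and to the image $U''$ of $U$ in $E''$. Since $\theta(E')=-1$ and $\theta(E'')=1$, we must have $U''=E''$, and $U'$ is $0$ or $E'$. If $U'=0$, the sequence splits. Thus $U=E$. $\square$

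**Proof of (a) for $b\ge2$.** Choose integers $r',b'$ with $1\le b'<b$ and $r'b-rb'=1$. Put $r''=r-r'$ and $b''=b-b'$. Then
$$r'b''-r''b'=1,\qquad \frac{r'}{b'}=\frac rb+\frac1{bb'},\qquad \frac{r''}{b''}=\frac rb-\frac1{bb''}.$$
The endpoints of $I$ are integers, and $r/b$ is not, so its distance from them is at least $1/b$. Therefore $r'/b'$ and $r''/b''$ belong to $I$.

By induction, there are stable generated bundles $E',E''$ of ranks $r',r''$ and degrees $d'=2r'+b'$, $d''=2r''+b''$, with
$$h^0(E')=r'+b't,\qquad h^0(E'')=r''+b''t .$$
Note that $r'd''-r''d'=1$.

We look for a non-split extension of $E''$ by $E'$ to which all sections of $E''$ lift. This is a non-zero element of the kernel of
$$\operatorname{Ext}^1(E'',E')\to\operatorname{Hom}\big(H^0(E''),H^1(E')\big).$$
By Riemann–Roch, the dimension of this kernel is at least
$$\gamma(E'',E')=r'r''(g-1)+r'd''-r''d'-h^0(E'')\big(h^0(E')-d'+r'(g-1)\big).$$
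Define rational numbers $e',e''\in[0,a]$ by $r'/b'=gt-e'-1$ and $r''/b''=gt-e''-1$. Put $\sigma'=t-e'$ and $\sigma''=t-e''$. Substituting, we obtain
$$\frac{\gamma(E'',E')}{b'b''}=\sigma'+\sigma''\big((g-1)\sigma'-1\big)+e'\big((g-3)\sigma''+1-e''\big). \tag{3}$$
Here $\sigma',\sigma''\ge s\ge1$ and $e''\le a\le(g-3)\sigma''+1$. Thus (3) is positive, and the required extension $0\to E'\to E\to E''\to0$ exists.

The bundle $E$ is stable by Lemma 3 and generated by $(*)$. It has rank $r$ and degree $2r+b$, and $h^0(E)=r+bt$. This completes the proof of the Theorem. $\square$

**Remark 1.** The slopes of the counterexamples accumulate at 2. For $g\ge4$, we may take $a=g$ and any $t\ge g+3$. Hence every rational number $\mu$ with
$$2<\mu\le 2+\frac1{g^2+2g-1}$$
occurs as a slope.

The threshold 2 cannot be lowered, by the following argument (compare [M]). Let $(E,V)$ be generated, with $E$ semistable of slope strictly between 0 and 2, and put $P=M_{V,E}^*$. A non-zero map $P\to K$ would induce a non-zero map $E^*\to M_K$, and this is excluded by the slopes. Thus $H^1(P)=0$, so the sections in $V^*$ extend along every deformation of $P$. Deforming $P$ to a stable bundle, we see that $(E,V)$ is a limit of generated systems with stable kernel bundle.

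**Remark 2.** The conjecture is not rescued by requiring the Brill–Noether number to be positive, or the moduli space to be smooth. Let $E$ be one of the bundles constructed above. The kernel of its Petri map
$$H^0(E)\otimes H^0(K\otimes E^*)\to H^0(K\otimes E\otimes E^*)$$
is $\operatorname{Hom}(E,K\otimes M_E)$. By construction and $(*)$, the bundle $K\otimes M_E$ is filtered by copies of $\mathcal O$ and by stable bundles $K\otimes N^*$ of negative slope. Thus the Petri map is injective.

By [BGMN], the space $S_0$ is therefore smooth at $(E,H^0(E))$, of the expected dimension $\gamma(E,E)+1$. This number is positive by (3).

**Remark 3.** Nor does it help to assume that both moduli spaces are non-empty. Here is an example of type $(3,11,6)$, a type which is its own dual.

Let $C$ be a general curve of genus 4, and let $A,A'$ be its two pencils of degree 3, so that $A\otimes A'=K$. Let $(E,V)$ be any element of $S_0(3,11,6)$. Then $H^1(E\otimes A)=\operatorname{Hom}(E,A')^*=0$, hence $h^0(E\otimes A)=11$. The multiplication
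$$V\otimes H^0(A)\to H^0(E\otimes A)$$
starts from a space of dimension 12, so its kernel $H^0(M_{V,E}\otimes A)$ is non-zero. Thus $A^{-1}$, of degree $-3$, is a subsheaf of $M_{V,E}$, which has slope $-11/3$. *No element of $S_0(3,11,6)$ has a semistable kernel bundle.*

To see that this space is not empty, take a general line bundle $B$ of degree 5. It is generated, with $h^0(B)=2$. We have $\operatorname{Ext}^1(B,A)=H^0(B\otimes A')^*$, and this space has dimension 5. So there is a non-zero class $\xi$ which vanishes on the image of $H^0(B)\otimes H^0(A')$. Choose $\xi'\in\operatorname{Ext}^1(B,A')$ in the same way. The pair $(\xi,\xi')$ defines an extension
$$0\to A\oplus A'\to E\to B\to0$$
to which all sections of $B$ lift. Thus $E$ is generated, of rank 3 and degree 11, with $h^0(E)=6$. We check that it is stable.

- Suppose that $E$ has a line subbundle of degree at least 4. Then some $B(-p)$ lifts to $E$, so the kernel of $\xi$ is the hyperplane $H^0(B\otimes A'(-p))$. Hence all products of sections of $B$ and $A'$ vanish at $p$. This is impossible, since $B$ and $A'$ are generated.
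- Suppose that $E$ has a quotient line bundle $L$ of degree at most 3. Since $\operatorname{Hom}(B,L)=0$, the map $E\to L$ is non-zero on $A$ or on $A'$, say on $A$. Then $A\to L$ is an isomorphism and $A'\to L$ is zero. This forces $\xi=0$, a contradiction.

All the bundles in this note satisfy $H^1(E)\neq0$. We make no claim about the conjecture for systems $(E,V)$ in which $E$ is a general stable bundle.
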